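\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Exponential functionals at a fixed time]{Law of the exponential functional of one-sided L\'evy processes at a fixed time via divided differences and Wright type series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{L\'evy processes, exponential functional, finite horizon, Bernstein-gamma functions, Wright hypergeometric functions}

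\begin{abstract}
Let $\xi$ be a spectrally negative L\'evy process whose Laplace exponent satisfies $\Re\psi(ib)/|b|\to-\infty$ as $|b|\to\infty$. For every fixed $t>0$, we compute the density $f_t(y)$ of
\[
\Sigma_t=\int_0^te^{\xi_s}ds .
\]
It is an absolutely convergent integral of $e^{t\psi(z)}$ against an explicit power series, and it is an entire function of $\log y$. When $\xi$ drifts to $-\infty$, it splits into finitely many residues and a continuous part. The first residue is the density of $\Sigma_\infty$. For the family introduced by Patie, this residue is his Wright hypergeometric density. Under a sector condition we also compute the joint density of $(\xi_t,\Sigma_t)$, which extends Yor's formula to processes with one-sided jumps. We deduce exact asymptotics of $f_t(y)$ in $t$ and in $y$. A formula for complex moments of $\Sigma_t$ is obtained for every spectrally negative process with non-monotone paths.
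\end{abstract}

\maketitle

\section{Introduction}

The exponential functional
\[
\Sigma_t=\int_0^te^{\xi_s}ds,\qquad 0<t\le\infty,
\]
of a L\'evy process $\xi$ governs the lifetime of self-similar Markov processes, the survival of branching processes in random environments and the price of Asian options. Accounts of the subject are given by Bertoin and Yor \cite{BY} and by Minchev and Savov \cite{MSsurvey}. Dufresne \cite{Du} found the law of $\Sigma_\infty$ for Brownian motion with drift. Patie \cite[Theorem 4.7]{P07} extended this result to the spectrally negative processes with Laplace exponent
\begin{equation}\label{eq:family}
\psi(z)=c\,(\kappa z+\kappa-\alpha\delta)\frac{\Gamma(\kappa z+\kappa)}{\Gamma(\kappa z)},
\end{equation}
where $c>0$, $0<\kappa<1$, $\alpha=1+\kappa$ and $\delta>\kappa/\alpha$. In his notation this is $\psi^{(0,\delta)}(\kappa z)$. He showed that $\Sigma_\infty$ has a smooth density, expressed it through the Wright function ${}_1\Psi_1$, and described it near $0$ and $\infty$.

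The cases where $t$ is infinite or is an independent exponential time are now well understood. Patie \cite{P12,P13} obtained series for all spectrally negative processes, Kuznetsov and Pardo \cite{KP} treated hypergeometric processes, and Patie and Savov \cite{PS} computed the Mellin transform for every L\'evy process. Much less is known at a fixed time, a question which goes back to Carmona, Petit and Yor \cite{CPY}. For Brownian motion, Yor \cite{Yor} found the joint density of $(\xi_t,\Sigma_t)$, and spectral expansions are given in \cite{CMY,Li}. For processes with jumps, Barker and Savov \cite{BS} and Palmowski, Sariev and Savov \cite{PSS} computed complex moments when $-\xi$ is a subordinator. The large time behavior of expectations $\E[F(\Sigma_t)]$ is studied in \cite{LX,PPS,MSbiv}, and Laplace transforms in $t$ are inverted numerically in \cite{HK}. As noted in \cite{PSS}, an explicit density at a fixed time appears to be known only in the Brownian case.

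We determine this density for the spectrally negative processes such that
\begin{equation}\tag{H}
\lim_{|b|\to\infty}\frac{\Re\psi(ib)}{|b|}=-\infty .
\end{equation}
This class contains the family \eqref{eq:family}, every process with a Gaussian part, and the stable and tempered stable processes of index in $(1,2)$. Theorem \ref{thm:main} states that the density of $\Sigma_t$ is
\begin{equation}\label{eq:intro}
f_t(y)=\frac1{2\pi i}\int_{a-i\infty}^{a+i\infty}e^{t\psi(z)}\,\cC(z)\sum_{n=0}^\infty\frac{(-1)^n(z+1)_n\,y^{-z-n-1}}{\prod_{k=1}^n\bigl(\psi(z+k)-\psi(z)\bigr)}\,dz .
\end{equation}
Here $(\cdot)_n$ is the Pochhammer symbol, $a$ exceeds the largest zero of $\psi$, and $\cC$ is an explicit product of divided differences of $\psi$. If $\E[\xi_1]<0$, moving the contour to the left produces finitely many residues. The first one does not depend on $t$. It is the density found in \cite{P07}, and later in \cite{P12}, and the other terms give the exact correction at time $t$. Under the sector condition
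\begin{equation}\tag{S}
\limsup_{|b|\to\infty}\frac{|\Im\psi(ib)|}{|\Re\psi(ib)|}<\infty,
\end{equation}
we also compute the joint density of $(\xi_t,\Sigma_t)$, for $\xi$ and for its dual. Finally, we find the behavior of $f_t(y)$ as $t\to\infty$ and, under regularity assumptions satisfied by \eqref{eq:family}, as $y\to\infty$ and $y\to0$.

The proof starts from the known Mellin transform at an exponential time of rate $q$, written in the variable $z$ defined by $q=\psi(z)$. Under (H), a vertical line in the $z$-plane is mapped to a curve on which $\Re q\to-\infty$. The transform therefore has to be continued and estimated far outside the region where it has a probabilistic meaning. This is possible because the divided difference of $\psi$ keeps a positive real part, and this property alone yields a Stirling formula which is uniform in $z$. We first invert in $t$ at the level of moments, which needs neither (H) nor (S), and then we invert the Mellin transform.

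Section \ref{sec:prelim} collects preliminary results, and Section \ref{sec:kernel} studies the kernel in \eqref{eq:intro}. The formulas for the law are stated and proved in Section \ref{sec:law}. Section \ref{sec:remarks} discusses the Brownian case and the role of the assumptions. The asymptotic results are proved in Section \ref{sec:asymp}.

\section{Background and preliminary results}\label{sec:prelim}

We write $\Hp=\{u\in\C:\Re u>0\}$, and $\int_{(a)}$ denotes the integral along the line $\Re z=a$, oriented upwards. The letter $K$ stands for a positive constant which may change from line to line.

\subsection{Divided differences of the Laplace exponent}
Throughout, $\xi$ is a spectrally negative L\'evy process, started at $0$, whose paths are not monotone. For $\Re z\ge0$ we have $\E[e^{z\xi_t}]=e^{t\psi(z)}$, where
\[
\psi(z)=dz+\frac{\sigma^2}{2}z^2+\int_{(-\infty,0)}\bigl(e^{zr}-1-zr\mathbb I_{\{r>-1\}}\bigr)\nu(dr).
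\]
On $[0,\infty)$, $\psi$ is strictly convex and tends to $\infty$; see \cite[Chapter VII]{Be}. Let $m$ be the point where it attains its minimum and let $\theta$ be its largest zero. Then $0\le m\le\theta$, and $m>0$ if and only if $\E[\xi_1]<0$.

Put $V(\epsilon)=\sigma^2+\int_{[-\epsilon,0)}r^2\nu(dr)$. For $x\ge0$ and $b\ne0$,
\begin{equation}\label{eq:V}
\psi(x)-\Re\psi(x+ib)=\frac{\sigma^2b^2}{2}+\int(1-\cos br)e^{xr}\nu(dr)\ge\frac{b^2}{9}V\Bigl(\frac1{x\vee|b|}\Bigr).
\end{equation}
Thus (H) holds if $V(\epsilon)/\epsilon\to\infty$ as $\epsilon\to0$. Both (H) and (S) hold if $\psi(ib)\sim B(ib)^\alpha$ with $B>0$ and $1<\alpha\le2$.

For $z\in\Hp$ and $\Re u\ge0$, we set
\[
\Delta(z,u)=\frac{\psi(z)-\psi(u)}{z-u},\qquad \Delta(z,z)=\psi'(z).
\]

\begin{lemma}\label{lem:delta}
\begin{enumerate}
\item For real arguments, $\Delta$ is increasing in each variable. In general,
\[
\Re\Delta(z,u)\ge\Delta(\Re z,\Re u).
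\]
In particular, $\Re\Delta(z,u)>0$ if $\Re z>\theta$, or if $\Re u\ge\theta$, or if $\Re z\ge m$ and $\Re u>m$.
\item For every $\epsilon>0$, $|\Delta(z,u)|\le K(1+|z|+|u|)$ when $\Re z,\Re u\ge\epsilon$.
\item We have $\psi(x+ib)=\psi(ib)+O(1+|b|)$, uniformly for bounded $x\ge0$.
\item Under \textup{(H)}, $\psi(u)/u\to\infty$ as $u\to\infty$, and $\Re\psi(x+ib)<\psi(x)$ for $x\ge0$ and $b\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $z=x+ib\in\Hp$, we have
\[
\Re\psi'(z)-\psi'(x)=\int|r|e^{xr}(1-\cos br)\nu(dr)\ge0,\qquad |\psi''(z)|\le\psi''(x).
\]
Since $\Delta(z,u)$ is the average of $\psi'$ on the segment $[z,u]$, items (1) and (2) follow from these bounds and from strict convexity. For (3), the jumps below $-1$ contribute a bounded term to $\psi$, and the rest of $\psi$ has a bounded second derivative on $\Re z\ge0$.

If $\xi$ has bounded variation, then $\Re\psi(ib)=o(|b|)$. So (H) forces unbounded variation, and this gives $\psi(u)/u\to\infty$; see \cite[Corollary VII.5]{Be}. It also gives $V>0$, so that \eqref{eq:V} completes the proof.
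\end{proof}

\subsection{A uniform Stirling formula}
For a Bernstein function $\phi$, the function $W_\phi$ below is the Bernstein-gamma function of \cite{PS}. Stirling formulas for it are proved in \cite{PS,BS}, and we follow the summation argument used there. We need more general functions $\phi$, for which the Schwarz--Pick lemma supplies the required bounds.

\begin{lemma}\label{lem:stirling}
Let $\phi:\Hp\to\Hp$ be holomorphic and let $g$ be its principal logarithm. Then $|g'(u)|\le1/\Re u$, and the limit
\begin{equation}\label{eq:W}
W_\phi(u)=\lim_{N\to\infty}\phi(N)^{u-1}\prod_{k=0}^{N-1}\frac{\phi(1+k)}{\phi(u+k)},\qquad u\in\Hp,
\end{equation}
exists and does not vanish. The logarithms converge locally uniformly in $u$ and uniformly in $\phi$. Moreover, $W_\phi(u+1)=\phi(u)W_\phi(u)$ and
\begin{equation}\label{eq:stirling}
\Bigl|\log W_\phi(u)-\int_1^ug(w)dw+\frac{g(u)-g(1)}2\Bigr|\le\frac12+\frac1{2\Re u}.
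\end{equation}
\end{lemma}

\begin{proof}
The Schwarz--Pick lemma gives $|\phi'(u)|\le\Re\phi(u)/\Re u$, hence $|g'(u)|\le1/\Re u$. Cauchy's estimate on a disc of radius $\Re u/2$ then gives $|g''(u)|\le4/(\Re u)^2$. By the trapezoidal rule,
\[
\sum_{k=0}^{N-1}g(u+k)=\int_u^{u+N}g+\frac{g(u)-g(u+N)}2+E_N(u),
\]
where $E_N(u)=\frac12\int_0^N\{r\}(1-\{r\})g''(u+r)dr$ and $\{r\}$ is the fractional part of $r$. Hence $|E_N(u)|\le1/(2\Re u)$, and $E_N(u)$ is within $1/(2N)$ of its limit. The logarithm of the $N$-th term in \eqref{eq:W} equals
\begin{align*}
&\int_1^ug-\frac{g(u)-g(1)}2+E_N(1)-E_N(u)\\
&\qquad+\int_{1+N}^{u+N}\bigl(g(N)-g(w)\bigr)dw+\frac{g(u+N)-g(1+N)}2 .
\end{align*}
The second line is $O((1+|u|)^2/N)$, with an absolute constant. This proves the convergence and \eqref{eq:stirling}. The recurrence follows from $\phi(u+N)/\phi(N)\to1$.
\end{proof}

By Lemma \ref{lem:delta}(1), we may take $\phi=\Delta(z,\cdot)$ when $\Re z>\theta$, and also when $z=\theta>0$. We write $W_z$ for the resulting function. By the uniformity in $\phi$, $W_z(u)$ is holomorphic in $(z,u)$ for $\Re z>\theta$ and $u\in\Hp$. If $\theta>0$, it tends to $W_\theta(u)$ as $z\downarrow\theta$.

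\subsection{The functional at an exponential time}
We use one result on exponential functionals, namely \cite[Theorem 2.4(1)]{PS}. Let $\eta$ be a killed L\'evy process whose exponent has the Wiener--Hopf factorization $-\phi_+(-w)\phi_-(w)$, with Bernstein functions $\phi_\pm$. Then
\[
\E\Bigl[\Bigl(\int_0^\infty e^{-\eta_s}ds\Bigr)^{w-1}\Bigr]=\phi_-(0)\frac{\Gamma(w)}{W_{\phi_+}(w)}W_{\phi_-}(1-w).
\]
This holds for $0<\Re w<1$, and for $0<\Re w<1+z$ if $\phi_-$ is analytic and positive on $(-z,\infty)$.

For real $z>\theta$, take for $\eta$ the process $-\xi$ killed at rate $\psi(z)$. Its factors are $\phi_+=\Delta(z,\cdot)$ and $\phi_-(w)=z+w$. We obtain, for $-1<\Re s<z$,
\begin{equation}\label{eq:R}
\int_0^\infty e^{-t\psi(z)}\E[\Sigma_t^s]\,dt=R(z,s):=\frac{\Gamma(s+1)\Gamma(z-s)}{\Gamma(z+1)\Delta(z,0)W_z(s+1)}.
\end{equation}
Since $\Sigma_t$ is monotone in $t$, it follows that $\E|\Sigma_t^s|<\infty$ for all $t>0$ and $\Re s>-1$. We use the right-hand side to define $R(z,s)$ for complex $z$ with $\Re z>\theta$. It satisfies
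\begin{equation}\label{eq:Rrec}
R(z,s)=\frac{s}{(z-s)\Delta(z,s)}R(z,s-1)=\frac{s}{\psi(z)-\psi(s)}R(z,s-1),\qquad\Re s>0 .
\end{equation}

\section{Basic properties of the kernel $\cK$}\label{sec:kernel}

We define
\begin{align}
\cC(z)&=\lim_{N\to\infty}\Delta(z,N)^{-z}\prod_{k=0}^{N-1}\frac{\Delta(z,z+k)}{\Delta(z,k)},\label{eq:C}\\
\cI_z(\rho;x)&=\sum_{n=0}^\infty\frac{(\rho)_n\,x^n}{\prod_{k=1}^n\bigl(\psi(z+k)-\psi(z)\bigr)},\notag\\
\cK(z,y)&=\cC(z)\,y^{-z-1}\,\cI_z(z+1;-1/y).\notag
\end{align}
For real $z$, the series $\cI_z$ is the one used in \cite{P12}. For each integer $k$ with $0\le k<m$, let $\theta_k$ be the unique solution of $\psi(\theta_k)=\psi(k)$ in $(m,\infty)$. Thus $\theta_0=\theta$.

\begin{prop}\label{prop:kernel}
\begin{enumerate}
\item If $\Re z$ and $\Re u$ stay in compact subsets of $(\theta,\infty)$ and $(0,\infty)$ respectively, then
\[
\log|W_z(u)|=-\int_0^{\Im u}\arg\Delta(z,\Re u+ir)\,dr+O\bigl(\log(2+|z|+|u|)\bigr).
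\]
The integral is at most $\frac\pi2|\Im u|$ in absolute value.
\item For $a>\theta$ and $s\in\Hp$, the function $z\mapsto1/W_z(s+1)$ is bounded on $\Re z\ge a$.
\item The function $\cC$ is meromorphic on $\Hp$. For $\Re z>\theta$,
\begin{equation}\label{eq:CW}
\cC(z)=\frac{\psi'(z)}{\Delta(z,0)W_z(z+1)} .
\end{equation}
There it has a holomorphic logarithm $\ell$, real on the real axis, and $|\ell(z)|\le K|z|\log|z|$ for $\Re z\ge\theta+2$.
\end{enumerate}
Assume now \textup{(H)}, and let $D=\{z\in\Hp:\Re z\ge m\}$.
\begin{enumerate}
\setcounter{enumi}{3}
\item The poles of $\cC$ in $D$ are the points $\theta_k$, $0\le k<m$, and they are simple. If $m$ is not an integer, then $\cC/\psi'$ is holomorphic and non-zero at $m$. If $m$ is a positive integer, the same is true of $\cC$.
\item The function $\cI_z(\rho;x)$ is holomorphic in $z$ near $D$ and entire in $(\rho,x)$. For every $\epsilon>0$, $|\cI_z(\rho;x)|\le Ke^{\epsilon|\rho|}$, uniformly for $z\in D$ and bounded $x$.
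\item For large $|\Im z|$, we have $|\cK(z,e^\zeta)|\le Ke^{K|\Im z|}$. This is uniform when $\Re z$ and $\zeta$ stay in compact subsets of $D\cap\R$ and $\C$ respectively.
\end{enumerate}
\end{prop}

\begin{proof}
\begin{enumerate}
\item Apply \eqref{eq:stirling} along the path $1\to\Re u\to u$. By Lemma \ref{lem:delta}(1) and (2), the real part of $g=\log\Delta(z,\cdot)$ is $O(\log(2+|z|+|u|))$ on this path, and $|\Im g|<\pi/2$.

\item By \eqref{eq:stirling} and the bound on $g'$, we have $\log W_z(s+1)=s\log\Delta(z,1)+O(1)$, uniformly in $z$. Moreover, $|\Delta(z,1)|\ge\Delta(a,1)>0$ and $|\arg\Delta(z,1)|<\pi/2$.

\item Fix an integer $j\ge\theta$. For each $z\in\Hp$, the function $\phi_z=\Delta(z,j+\cdot)$ maps $\Hp$ into $\Hp$. Comparing \eqref{eq:C} with \eqref{eq:W} gives
\begin{equation}\label{eq:Cj}
\cC(z)=\frac1{W_{\phi_z}(z+1)}\prod_{k=0}^{j}\frac{\Delta(z,z+k)}{\Delta(z,k)} .
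\end{equation}
The first factor is holomorphic and has no zero in $\Hp$, so $\cC$ is meromorphic. When $\Re z>\theta$ we may take $j=0$, which gives \eqref{eq:CW}. The bound on $\ell$ follows from \eqref{eq:stirling} along the segment $[1,z+1]$, on which $|g|\le K\log|z|$.

\item Let $z\in D$. By Lemma \ref{lem:delta}(1), $\Delta(z,z+k)\ne0$ for $k\ge1$, and $\Delta(z,k)\neq0$ for $k>m$. Also $\psi'(z)\neq0$ for $\Re z>m$. For $k<m$,
\[
\Delta(z,k)=\frac{z-\theta_k}{z-k}\,\Delta(z,\theta_k),
\]
and the last factor has a positive real part. So $\theta_k$ is the only zero of $\Delta(\cdot,k)$ in $D$, and it is simple. By Lemma \ref{lem:delta}(1) and (4), $\Delta(\cdot,m)$ has no zero in $D\setminus\{m\}$. If $m>0$, both $\Delta(\cdot,m)$ and $\psi'$ have a simple zero at $m$. The claims now follow from \eqref{eq:Cj}.

\item If $m>0$, choose $m_0\in(0,m)$ with $\psi(m_0+1)>\psi(m_0)$. Otherwise put $m_0=0$. For $\Re z>m_0$ and $k\geq1$,
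\[
|\psi(z+k)-\psi(z)|\ge k\,\Delta(m_0+k,m_0)>0,
\]
and $\Delta(m_0+k,m_0)\to\infty$ by Lemma \ref{lem:delta}(4). The binomial series gives
\begin{equation}\label{eq:binom}
\frac{|(\rho)_n|}{n!}\le h^{-n}(1-h)^{-|\rho|},\qquad 0<h<1 .
\end{equation}
It remains to choose $h$ with $(1-h)^{-1}\le e^\epsilon$.

\item The argument for (1) bounds the first factor in \eqref{eq:Cj} by $Ke^{2|\Im z|}$. The numerators grow polynomially, and the denominators tend to infinity by (H) and Lemma \ref{lem:delta}(3). We conclude with (5).\qedhere
\end{enumerate}
\end{proof}

\section{Law of the functional at a fixed time}\label{sec:law}

\subsection{The density of $\Sigma_t$}
The following is our main result.

\begin{thm}\label{thm:main}
Assume \textup{(H)} and let $t>0$.
\begin{enumerate}
\item The law of $\Sigma_t$ has a density $f_t$. For every $a>\theta$,
\begin{equation}\label{eq:main}
f_t(y)=\frac1{2\pi i}\int_{(a)}e^{t\psi(z)}\cK(z,y)\,dz,\qquad y>0 .
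\end{equation}
The integral converges absolutely, and $\zeta\mapsto f_t(e^\zeta)$ extends to an entire function.
\item If $\E[\xi_1]<0$, then
\begin{equation}\label{eq:spectral}
f_t(y)=\sum_{0\le k<m}e^{t\psi(k)}f^{[k]}(y)+\frac1{2\pi i}\int_{(m)}e^{t\psi(z)}\cK(z,y)\,dz,
\end{equation}
where
\[
f^{[k]}(y)=c_k\,y^{-\theta_k-1}\cI_{\theta_k}(\theta_k+1;-1/y)
\]
and $c_k$ is the residue of $\cC$ at $\theta_k$. We have $c_0=\theta/W_\theta(\theta+1)$, and $f^{[0]}$ is the density of $\Sigma_\infty$.
\end{enumerate}
\end{thm}

For the family of \cite{P07}, this theorem and the results of Section \ref{sec:asymp} give the following.

\begin{cor}\label{cor:family}
Let $\psi$ be given by \eqref{eq:family}. Then \textup{(H)} and \textup{(S)} hold, $\theta=\alpha\delta/\kappa-1$, and the first term in \eqref{eq:spectral} is
\begin{equation}\label{eq:wright}
f^{[0]}(y)=\frac{c\,\Gamma(\alpha)}{\Gamma(\theta)}(c\kappa y)^{-\theta-1}\,{}_1\Psi_1\left(\left.\begin{matrix}(1,\theta+1)\\(\kappa,\alpha\delta)\end{matrix}\,\right|-\frac1{c\kappa y}\right).
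\end{equation}
For fixed $y$, we have $f_t(y)-f^{[0]}(y)=O(e^{t\psi(m\wedge1)})$ as $t\to\infty$. For fixed $t$,
\begin{align*}
f_t(y)&\sim\frac{c\alpha\delta}{\Gamma(1-\kappa)}\,\E[\Sigma_t^{-1}]\,y&&\text{as }y\to0,\\
\log f_t(y)&\sim-\frac\kappa\alpha\,(c\alpha\kappa^\alpha t)^{-1/\kappa}(\log y)^{\alpha/\kappa}&&\text{as }y\to\infty .
\end{align*}
\end{cor}

\begin{proof}
We have $\psi(z)\sim c(\kappa z)^\alpha$ as $|z|\to\infty$ with $\Re z\ge0$, which gives (H) and (S). Since $\Delta(\theta,u)=c\kappa\Gamma(\kappa u+\kappa)/\Gamma(\kappa u)$, the product \eqref{eq:W} telescopes to $W_\theta(u)=(c\kappa)^{u-1}\Gamma(\kappa u)/\Gamma(\kappa)$. Therefore
\begin{align*}
f^{[0]}(y)&=\sum_{n\ge0}\frac{(-1)^n\theta\,(\theta+1)_n}{n!\,W_\theta(\theta+n+1)}y^{-\theta-n-1}\\
&=\frac{c\,\Gamma(\alpha)}{\Gamma(\theta)}\sum_{n\ge0}\frac{(-1)^n\Gamma(n+\theta+1)}{n!\,\Gamma(\kappa n+\alpha\delta)}(c\kappa y)^{-\theta-n-1},
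\end{align*}
which is \eqref{eq:wright}. The estimates follow from \eqref{eq:spectral} and Theorems \ref{thm:time}, \ref{thm:right} and \ref{thm:left}. For the last of these, note that the first pole of $\psi$ is at $-1$, with residue $c\alpha\delta/\Gamma(1-\kappa)$.
\end{proof}

\begin{remark}
Formula \eqref{eq:wright} is the density of \cite[Theorem 4.7]{P07}. In the arXiv version of that paper, the scale $c\kappa$ is omitted and the factor in front of the Wright function is printed differently. The form \eqref{eq:wright} is the correctly normalized one.
\end{remark}

We prove Theorem \ref{thm:main} in two steps. The first does not use (H).

\begin{prop}\label{prop:moments}
Let $\xi$ be any spectrally negative L\'evy process with non-monotone paths. For $t>0$, $a>\theta\vee1$ and $1<\Re s<a$,
\begin{equation}\label{eq:moments}
\E[\Sigma_t^s]=\frac1{2\pi i}\int_{(a)}e^{t\psi(z)}\psi'(z)R(z,s)\,dz,
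\end{equation}
and the integral converges absolutely.
\end{prop}

\begin{proof}
Fix $s$. On the half-plane $\Re z\ge a$, the function $R(\cdot,s)$ is holomorphic, and
\[
\Bigl|\frac{\Gamma(z-s)}{\Gamma(z+1)}\Bigr|\le K|z|^{-\Re s-1},\qquad|\Delta(z,0)|\ge\Delta(a,0)>0,\qquad|\psi'(z)|\le K|z| .
\]
With Proposition \ref{prop:kernel}(2), this gives
\begin{equation}\label{eq:poly}
|\psi'(z)R(z,s)|\le K|z|^{-\Re s},\qquad\Re z\ge a .
\end{equation}
Since $\Re\psi(z)\le\psi(a)$ on the line of integration, the right-hand side of \eqref{eq:moments} converges absolutely, is continuous in $t$, and is $O(e^{t\psi(a)})$.

Let $x>a$ be real. By Fubini's theorem, the Laplace transform in $t$ of that right-hand side, taken at $\psi(x)$, is
\[
\frac1{2\pi i}\int_{(a)}\frac{\psi'(z)R(z,s)}{(x-z)\Delta(z,x)}\,dz .
\]
On $\Re z\ge a$ we have $|\Delta(z,x)|\ge\psi'(a)>0$. So the only pole of the integrand there is $z=x$, and by \eqref{eq:poly} we may close the contour to the right. As $\Delta(x,x)=\psi'(x)$, the result is $R(x,s)$. By \eqref{eq:R}, the two sides of \eqref{eq:moments} have the same Laplace transform on $(\psi(a),\infty)$. Both are continuous in $t$, so they coincide.
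\end{proof}

\begin{lemma}\label{lem:inner}
Assume \textup{(H)}, and let $\Re z=a>\theta+2$. Uniformly for $\Re s$ in compact subsets of $(-1,a)$,
\begin{equation}\label{eq:Rbound}
|\psi'(z)R(z,s)|\le Ke^{4|\Im z|-|\Im s|}.
\end{equation}
Moreover, for $y>0$,
\begin{equation}\label{eq:inner}
\frac1{2\pi i}\int_{(a-1/2)}y^{-s-1}\psi'(z)R(z,s)\,ds=\cK(z,y).
\end{equation}
\end{lemma}

\begin{proof}
Write $b=\Im z$ and $w=\Im s$. Up to polynomial factors in $b$ and $w$, the three gamma functions in \eqref{eq:R} contribute
\[
e^{-\frac\pi2(|w|+|b-w|-|b|)}\le e^{\pi|b|-\pi|w|},
\]
and $1/W_z(s+1)$ contributes at most $e^{\pi|w|/2}$, by Proposition \ref{prop:kernel}(1). This proves \eqref{eq:Rbound}.

Now fix $z$ and move the contour in \eqref{eq:inner} by $N$ units to the right. The same estimates show that the horizontal sides do not contribute. If $\Re s=a-1/2$ and $k\ge1$, then $|z-s-k|\ge k/2$ and $|\Delta(z,s+k)|\ge\Delta(a,k)$. By \eqref{eq:Rrec}, and \eqref{eq:binom} with $h=1/2$,
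\[
|R(z,s+N)|\le|R(z,s)|\frac{2^N|(s+1)_N|}{N!\prod_{k=1}^N\Delta(a,k)}\le|R(z,s)|\frac{4^N\,2^{|s|+1}}{\prod_{k=1}^N\Delta(a,k)} .
\]
The function $2^{|s|}|R(z,s)|$ is integrable along the line, by \eqref{eq:Rbound}, and $\Delta(a,k)\to\infty$. Hence the shifted integral tends to $0$ as $N\to\infty$.

The poles crossed are those of $\Gamma(z-s)$, at $s=z+n$. So the left-hand side of \eqref{eq:inner} equals
\[
\sum_{n\ge0}\frac{(-1)^n}{n!}\,\frac{\psi'(z)\,(z+1)_n}{\Delta(z,0)W_z(z+n+1)}\,y^{-z-n-1}.
\]
Finally,
\[
n!\,W_z(z+n+1)=W_z(z+1)\prod_{k=1}^n\bigl(\psi(z+k)-\psi(z)\bigr),
\]
and \eqref{eq:CW} identifies the sum with $\cK(z,y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By (H) and Lemma \ref{lem:delta}(3), $e^{t\psi(z)}$ decays faster than every exponential in $|\Im z|$, uniformly in vertical strips of $\Hp$.

Take first $a>\theta+2$. By \eqref{eq:moments} and \eqref{eq:Rbound}, $\E[\Sigma_t^s]$ is integrable on the line $\Re s=a-1/2$. Hence $\Sigma_t$ has the continuous density
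\begin{equation}\label{eq:mellin}
f_t(y)=\frac1{2\pi i}\int_{(a-1/2)}y^{-s-1}\E[\Sigma_t^s]\,ds .
\end{equation}
Insert \eqref{eq:moments}. The bound \eqref{eq:Rbound} allows us to exchange the integrals, and \eqref{eq:inner} then gives \eqref{eq:main}.

By Proposition \ref{prop:kernel}(6), the integral \eqref{eq:main} with $y=e^\zeta$ converges locally uniformly in $\zeta\in\C$, so it is entire. The same bound lets us move the contour. By Proposition \ref{prop:kernel}(4) and (5), no pole is crossed as long as $a>\theta$. If $m>0$, moving to $\Re z=m$ crosses exactly the poles $\theta_k$. Since $\psi(\theta_k)=\psi(k)$, this proves \eqref{eq:spectral}. The value of $c_0$ follows from \eqref{eq:CW} and $\Delta(z,0)=\psi(z)/z$.

Let $t\to\infty$ in \eqref{eq:spectral}. We have $\psi(k)<0$ for $0<k<m$. For $t\ge1$ and $\Re z=m$, we have $|e^{t\psi(z)}|\le e^{(t-1)\psi(m)}|e^{\psi(z)}|$, with $\psi(m)<0$. Hence $f_t\to f^{[0]}$ locally uniformly on $(0,\infty)$. As $\Sigma_t\to\Sigma_\infty\in(0,\infty)$ almost surely, $f^{[0]}$ is the density of $\Sigma_\infty$.
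\end{proof}

\subsection{The joint density of $(\xi_t,\Sigma_t)$}
For $\Re z>\theta$ and $v\in\Hp$, put
\[
\cK(z,v,y)=\frac{W_z(v)}{W_z(z)}\,y^{v-z-1}\,\cI_z(z+1-v;-1/y).
\]

\begin{thm}\label{thm:joint}
Assume \textup{(H)} and \textup{(S)}. For $t>0$, the pair $(\xi_t,\Sigma_t)$ has the density
\begin{equation}\label{eq:joint}
p_t(x,y)=\frac1{(2\pi i)^2}\int_{(a)}\int_{(a')}e^{t\psi(z)-vx}\,\cK(z,v,y)\,dv\,dz,
\end{equation}
for any $a>\theta$ and $a'>0$. The integral converges absolutely, and $p_t(x,y)$ is real-analytic in $(t,x,y)\in(0,\infty)\times\R\times(0,\infty)$. The pair $\bigl(\xi_t,\int_0^te^{-\xi_s}ds\bigr)$ has the density $e^xp_t(x,ye^x)$.
\end{thm}

The last statement covers the spectrally positive process $-\xi$. The proof rests on the following estimate.

\begin{lemma}\label{lem:joint}
Assume \textup{(H)} and \textup{(S)}, and let $\Re z=a>\theta$. When $t$, $y$ and $\Re v$ stay in compact subsets of $(0,\infty)$, there is $\eta'>0$ such that
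\[
|e^{t\psi(z)}\cK(z,v,y)|\le K\exp\bigl(-\eta'|\psi(z)|-\eta'|\Im v|\bigr).
\]
The same holds for complex $t$ and $y$ close enough to these compact sets.
\end{lemma}

\begin{proof}
Write $z=a+ib$ and $v=v_0+iw$. By (H), (S) and Lemma \ref{lem:delta}(3), there is $\eta\in(0,1)$ such that, when $\Re u\ge0$ is bounded and $|\Im u|$ is large,
\begin{equation}\label{eq:sector}
\Re\psi(u)\le-\eta|\psi(u)|,
\end{equation}
and moreover $|\psi(u)|/|u|\to\infty$. Fix $\epsilon>0$ and consider
\[
\Delta(z,v_0+ir)=\frac{\psi(v_0+ir)}{ir}\cdot\frac{1-\psi(z)/\psi(v_0+ir)}{1+(v_0-z)/(ir)},\qquad|r|\ge L:=\epsilon|\psi(z)|+r_0 .
\]
In this range $|\psi(z)|\le|r|/\epsilon$, and $|z|=o(|\psi(z)|)$ as $|b|\to\infty$. So the second factor is as close to $1$ as we wish, uniformly in $b$, once $r_0$ is large. The first factor has imaginary part $-\Re\psi(v_0+ir)/r$. By \eqref{eq:sector}, for large $r_0$,
\[
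\sgn(r)\arg\Delta(z,v_0+ir)\ge\eta/2,\qquad|r|\ge L .
\]
For $|r|<L$ we use $|\arg\Delta|<\pi/2$. Proposition \ref{prop:kernel}(1) now gives
\[
|W_z(v)|\le K(2+|b|+|w|)^K\exp\Bigl(3\epsilon|\psi(z)|-\frac\eta2|w|\Bigr),\qquad\frac1{|W_z(z)|}\le Ke^{2|b|}.
\]
By Proposition \ref{prop:kernel}(5), the series is at most $Ke^{\eta(|b|+|w|)/8}$. By \eqref{eq:sector}, $|e^{t\psi(z)}|\le Ke^{-t\eta|\psi(z)|}$. Taking $\epsilon\le t\eta/6$, we bound the product by
\[
K\exp\Bigl(-\frac{t\eta}2|\psi(z)|+3|b|-\frac\eta4|w|\Bigr),
\]
and $|b|=o(|\psi(z)|)$. Complex values of $t$ and $y$ only add a factor $\exp\bigl(|\Im t||\psi(z)|+(|b|+|w|)|\arg y|\bigr)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:joint}]
Let $0<v<a$ be real. Under the Esscher transform with density $e^{v\xi_t-t\psi(v)}$, the process $\xi$ has exponent $\psi_v=\psi(v+\cdot)-\psi(v)$. This exponent satisfies (H), and its largest zero is at most $(\theta\vee v)-v<a-v$.

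The divided difference of $\psi_v$ at $(z-v,u)$ is $\Delta(z,v+u)$. Hence, at the point $z-v$, its series is $\cI_z$. Comparing \eqref{eq:C} with \eqref{eq:W}, its product at that point is $W_z(v)/W_z(z)$. Theorem \ref{thm:main}, applied to $\psi_v$ on the line of abscissa $a-v$, gives
\[
\E\bigl[e^{v\xi_t}h(\Sigma_t)\bigr]=\int_0^\infty h(y)\,\frac1{2\pi i}\int_{(a)}e^{t\psi(z)}\cK(z,v,y)\,dz\,dy
\]
for every continuous $h$ with compact support in $(0,\infty)$.

By Lemma \ref{lem:joint}, the right-hand side is holomorphic in $v\in\Hp$ and integrable on vertical lines. The left-hand side is also holomorphic, so the identity holds on $\Hp$. Fourier inversion along $\Re v=a'$ yields \eqref{eq:joint}. By the same lemma, \eqref{eq:joint} converges uniformly for $(t,x,y)$ in a complex neighborhood of each real point, which gives the analyticity.

Finally, by time reversal, $\bigl(\xi_t,\int_0^te^{-\xi_s}ds\bigr)$ has the same law as $(\xi_t,e^{-\xi_t}\Sigma_t)$.
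\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{The Brownian case}
Let $\psi(z)=z(z-\theta)$ with $\theta\ge0$. Then $\Delta(z,u)=z+u-\theta$, and
\[
\cC(z)=\frac{\Gamma(z-\theta)}{\Gamma(2z-\theta)},\qquad\cI_z(\rho;x)={}_1F_1(\rho;2z-\theta+1;x),\qquad\theta_k=\theta-k .
\]
For $\theta>0$, \eqref{eq:spectral} is the spectral expansion of \cite{CMY,Li}, and its first term is Dufresne's density $y^{-\theta-1}e^{-1/y}/\Gamma(\theta)$. For $\theta=0$, Kummer's transformation lets us compute the $v$-integral in \eqref{eq:joint} term by term. This gives
\[
p_t(x,y)=\frac1y\exp\Bigl(-\frac{1+e^x}y\Bigr)\frac1{2\pi i}\int_{(a)}e^{tz^2}\,2z\,I_{2z}\Bigl(\frac{2e^{x/2}}y\Bigr)dz,
\]
where $I_{2z}$ is the modified Bessel function. This is Yor's formula \cite{Yor}, with the Hartman--Watson density written as a contour integral.

\subsection{On the assumptions}
Theorem \ref{thm:main} needs some assumption such as (H). If $\xi$ has bounded variation, then $\Sigma_t$ is bounded, so it cannot have an analytic density on $(0,\infty)$. We do not claim that (H) is optimal. When it fails, Proposition \ref{prop:moments} still determines the law of $\Sigma_t$, since it gives the Mellin transform on a vertical line. The method does not cover jumps of both signs, for which the Wiener--Hopf factors are no longer divided differences of $\psi$.

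\section{Asymptotic behavior of the density}\label{sec:asymp}

We begin with large times. The finite sum in \eqref{eq:spectral} is explicit, so only the integral has to be estimated. The two regimes below are analogues, for the density, of those found in \cite{LX,PPS} for expectations.

\begin{thm}\label{thm:time}
Assume \textup{(H)} and $\E[\xi_1]<0$. Let $J_t(y)$ be the last term in \eqref{eq:spectral}. As $t\to\infty$, locally uniformly in $y$,
\[
J_t(y)=\frac{e^{t\psi(m)}}{\sqrt{2\pi\psi''(m)}}\times
\begin{cases}
t^{-1/2}\bigl(\cK(m,y)+O(1/t)\bigr)&\text{if $m$ is an integer},\\[4pt]
t^{-3/2}\Bigl(-\partial_z\dfrac{\cK(z,y)}{\psi'(z)}\Big|_{z=m}+O(1/t)\Bigr)&\text{otherwise}.
\end{cases}
\]
In both cases the leading coefficient is non-zero for large $y$.
\end{thm}

\begin{proof}
By (H) and Lemma \ref{lem:delta}(4), $\sup_{|b|\ge\epsilon}\Re\psi(m+ib)<\psi(m)$ for every $\epsilon>0$. By Proposition \ref{prop:kernel}(6), the part $|\Im z|\ge\epsilon$ of the integral is therefore exponentially smaller than $e^{t\psi(m)}$. On the remaining segment, $m$ is a simple saddle point. For $F$ holomorphic near $m$ and $\epsilon$ small, Laplace's method gives
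\[
\frac1{2\pi i}\int_{m-i\epsilon}^{m+i\epsilon}e^{t\psi(z)}F(z)dz=\frac{e^{t\psi(m)}}{\sqrt{2\pi t\psi''(m)}}\bigl(F(m)+O(1/t)\bigr).
\]
If $m$ is an integer, take $F=\cK(\cdot,y)$. Otherwise $\cK/\psi'$ is holomorphic at $m$, by Proposition \ref{prop:kernel}(4). We then integrate by parts, with exponentially small boundary terms, and take $F=-\partial_z(\cK/\psi')$, at the cost of a factor $1/t$.

As $y\to\infty$, $\cI_z(z+1;-1/y)\to1$ uniformly near $z=m$. By Proposition \ref{prop:kernel}(4), the two coefficients are then equivalent to non-zero multiples of $y^{-m-1}$ and $y^{-m-1}\log y$.
\end{proof}

Next we give the right tail. Recall that $\ell=\log\cC$. The proof uses the saddle point method, which is applied to $\Sigma_\infty$ in \cite{MSsub} when $-\xi$ is a subordinator.

\begin{thm}\label{thm:right}
Assume that $\psi$ is regularly varying at $\infty$ with index $\alpha\in(1,2]$, and fix $t>0$. For large $y$, the equation $t\psi'(x)+\ell'(x)=\log y$ has a unique large solution $x=x(y)$, and
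\[
f_t(y)\sim\frac{\cC(x)\,e^{t\psi(x)}\,y^{-x-1}}{\sqrt{2\pi t\psi''(x)}}\qquad\text{as }y\to\infty .
\]
In particular, if $\psi(x)\sim Bx^\alpha$, then
\[
\log f_t(y)\sim-\frac{\alpha-1}\alpha(\alpha Bt)^{-\frac1{\alpha-1}}(\log y)^{\frac\alpha{\alpha-1}} .
\]
\end{thm}

\begin{proof}
By the monotone density theorem, $\psi'$ and $\psi''$ are regularly varying with indices $\alpha-1$ and $\alpha-2$. Since $\psi''$ is the Laplace--Stieltjes transform of $V$, Karamata's theorem gives $V(1/x)\sim\psi''(x)/\Gamma(3-\alpha)$; see \cite[Section 1.7]{BGT}. In particular, (H) holds.

By Proposition \ref{prop:kernel}(3) and Cauchy's estimates, for large $x$ and $|b|\le x/2$,
\begin{equation}\label{eq:ell}
\ell'(x)=O(\log x),\qquad\ell''(x+ib)=O\Bigl(\frac{\log x}x\Bigr)=o(\psi''(x)).
\end{equation}
So $t\psi'+\ell'$ eventually increases to $\infty$. This defines $x(y)$, and $\log y\sim t\psi'(x)$, so that $x/y\to0$.

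Put $S(z)=t\psi(z)+\ell(z)-z\log y$, so that $S'(x)=0$. Taking $a=x$ in \eqref{eq:main}, we get
\[
f_t(y)=\frac{e^{S(x)}}{2\pi y}\int_\R e^{S(x+ib)-S(x)}\,\cI_{x+ib}(x+ib+1;-1/y)\,db .
\]
For large $y$ and $z=x+ib$, we have $|\psi(z+k)-\psi(z)|\ge k\psi'(x)\ge k$. Hence
\begin{equation}\label{eq:Ione}
|\cI_z(z+1;-1/y)-1|\le(1-1/y)^{-|z|-1}-1\le e^{2(|z|+1)/y}-1 .
\end{equation}

Let first $|b|>x/2$. By \eqref{eq:V} and Proposition \ref{prop:kernel}(3), for large $x$,
\[
\Re\bigl(S(x+ib)-S(x)\bigr)\le-\frac{tb^2}9V\Bigl(\frac1{2|b|}\Bigr)+K|b|\log|b|\le-|b| .
\]
With \eqref{eq:Ione}, this range contributes $O(e^{-x/4})$ to the integral. This is negligible compared with $\psi''(x)^{-1/2}$.

Let now $|b|\le x/2$. The series tends to $1$ uniformly, by \eqref{eq:Ione}. By \eqref{eq:V} and \eqref{eq:ell},
\[
\Re\bigl(S(x+ib)-S(x)\bigr)\le-b^2\psi''(x)/K .
\]
Moreover, $|\psi'''(x+ib)|\le|\psi'''(x)|\le2\psi''(x/2)/x$, because $|\psi'''|$ is non-increasing on $(0,\infty)$. Put $b=\beta/\sqrt{t\psi''(x)}$ with $\beta$ fixed. Since $x^2\psi''(x)\to\infty$, Taylor's formula gives $S(x+ib)-S(x)\to-\beta^2/2$. Dominated convergence proves the first claim.

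The second claim follows from $\ell(x)=O(x\log x)$ and $\alpha Btx^{\alpha-1}\sim\log y$.
\end{proof}

Finally, we give the behavior at the origin. For a related result on the distribution function at $t=\infty$, see \cite{AR}.

\begin{thm}\label{thm:left}
Assume \textup{(H)}. Suppose that, for some $\rho>0$ and $\epsilon\in(0,1]$, $\psi$ extends meromorphically to $\Re z>-\rho-\epsilon$, with polynomial growth in vertical strips. Suppose also that its only pole there is $-\rho$, and that this pole is simple with residue $r$. Then, for $t>0$,
\[
f_t(y)\sim\frac r\rho\,\E[\Sigma_t^{-\rho}]\,y^\rho\qquad\text{as }y\to0 .
\]
\end{thm}

\begin{proof}
Put $M(t,s)=\E[\Sigma_t^s]$ and take $a>\theta+2$. By \eqref{eq:Rbound} and analytic continuation, \eqref{eq:moments} holds for $-1<\Re s<a$. It also shows that $M$ is smooth in $t$, and that each $\partial_t^jM(t,s)$ is holomorphic in $s$ and is $O(e^{-|\Im s|})$ in closed substrips. From \eqref{eq:Rrec} we obtain
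\[
s\,M(t,s-1)=\bigl(\partial_t-\psi(s)\bigr)M(t,s),\qquad0<\Re s<a .
\]
We use this relation to continue all the functions $\partial_t^jM(t,\cdot)$ to the left, one unit at a time. Each step preserves exponential decay on vertical lines. Division by $s$ creates no pole, because $M(t,0)=1$ and $\psi(0)=0$.

After finitely many steps, $M(t,\cdot)$ is meromorphic on $\Re s>-\rho-1-\epsilon$. Its only possible pole is simple and lies at $-\rho-1$, with residue $rM(t,-\rho)/\rho$. Moving the contour in \eqref{eq:mellin} to $\Re s=-\rho-1-\epsilon/2$ gives
\[
f_t(y)=\frac r\rho M(t,-\rho)\,y^\rho+O(y^{\rho+\epsilon/2}).
\]
Thus $\E[\Sigma_t^s]$ is finite and holomorphic for $\Re s>-\rho-1$, and $M(t,-\rho)=\E[\Sigma_t^{-\rho}]$.
\end{proof}

\end{document}
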